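\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Confdim}{\operatorname{Confdim}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\D}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Sharp bounds for conformal dimension]{$\ell_p$-cohomology and sharp bounds for the conformal dimension of polygonal complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the conformal dimension of the boundary of a negatively curved polygonal complex in terms of the perimeter of its faces, the girth of its links and the thickness of its edges. The bound improves a theorem of Bourdon and Kleiner, and extends it to all hyperbolic pairs of perimeter and girth. It is attained by the Fuchsian buildings of constant thickness. For even girth and thickness at least three, no other cocompact complex with connected links attains it. For girth three we find the optimal bound up to an error which vanishes as the thickness grows. We also improve Mackay's bound for $C'(\frac18)$ groups and extend it to $C'(\frac16)$ groups.
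\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Background}
The Ahlfors regular conformal dimension $\Confdim(\D X)$ is a quasi-isometry invariant of a Gromov hyperbolic space $X$. It is rarely known exactly. In dimension two the main exceptions are the Fuchsian buildings, for which it was computed by Bourdon \cite{B1,B2}. For other $2$-complexes, lower bounds usually come from round trees \cite{G,B0}, and upper bounds from $\ell_p$-cohomology.

The basic upper bound is due to Bourdon and Kleiner \cite[Theorem 1.6]{BK}. Suppose that the faces of a polygonal complex $X$ have at least $n$ sides, that each edge lies in at most $k$ faces, and that $\D X$ is connected and approximately self-similar. They proved that
\begin{equation}\label{eq-BK}
\Confdim(\D X)\le
\begin{cases}
1+\frac{\log(k-1)}{\log(n-3)}&\text{if $n\ge5$ and links have girth $\ge4$,}\\[4pt]
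1+\frac{\log(k-1)}{\log(n-5)}&\text{if $n\ge7$.}
\end{cases}
\end{equation}
Mackay \cite{M} adapted their method to $C'(\frac18)$ groups. To our knowledge \eqref{eq-BK} has remained the best general bound for these complexes; see for instance its use in \cite{FGLS}. Bourdon and Kleiner observed that the first bound is close to the value for a right-angled Fuchsian building. We show that this value is the true maximum, and that it characterizes the building.

\subsection*{Setup}
A \emph{$2$-complex} will always be connected, simply connected, and the union of its closed $2$-cells, or \emph{faces}. Faces are embedded polygons. Their perimeters $|F|$, and the sizes of the vertex links, are bounded. The \emph{thickness} of an edge is the number of faces containing it. The complex is \emph{polygonal} if two faces share at most a vertex or an edge.

Let $n,g\ge3$ and $k\ge2$ be integers with $\frac1n+\frac1g<\frac12$. An \emph{$(n,g,k)$-complex} is a polygonal complex with perimeters at least $n$, links of girth at least $g$, and thicknesses at most $k$. Whenever we write $\Confdim(\D X)$ we assume that $\D X$ is uniformly perfect, so that this number is defined. We assume neither connectedness nor self-similarity of $\D X$.

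Let $\la_{n,g}$ be the largest real root of
\begin{equation}\label{eq-P}
P(t)=\begin{cases}
t^m-(n-2)(t^{m-1}+\dots+t)+1&\text{if }g=2m,\\
t^{2m}-(n-2)(t^{2m-1}+\dots+t)+2t^m+1&\text{if }g=2m+1.
\end{cases}
\end{equation}
Since $P(1)<0$, we have $\la_{n,g}>1$. This is the growth rate of the dual graph of the tiling of $\mathbb H^2$ by $n$-gons with $g$ tiles at each vertex \cite{BC}. Set
$$Q(n,g,k)=1+\frac{\log(k-1)}{\log\la_{n,g}}.$$

\subsection*{The sharp bound}

\begin{theorem}[Theorems \ref{thm-bound} and \ref{thm-rigid}]\label{thm-main}
Let $X$ be an $(n,g,k)$-complex.
\begin{enumerate}
\item One has $\Confdim(\D X)\le Q(n,g,k)$.
\item Suppose that $g$ is even, $k\ge3$, the links are connected, and $\operatorname{Aut}(X)$ acts cocompactly. Then equality holds if and only if $X$ is a Fuchsian building whose faces are $n$-gons and whose links are generalized $\frac g2$-gons of valence $k$.
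\end{enumerate}
\end{theorem}

The two cases of \eqref{eq-BK} are $g=4$ and $g=3$, for which
$$\la_{n,4}+\la_{n,4}^{-1}=n-2,\qquad \la_{n,3}+\la_{n,3}^{-1}=n-4.$$
Thus $\la_{n,4}>n-3$ and $\la_{n,3}>n-5$, and both bounds are strictly improved for all $k\ge3$. For $g=4$ the new bound is attained for every $n$ and $k$. The theorem also covers complexes of squares and of triangles, to which \eqref{eq-BK} does not apply.

For odd $g$ we do not determine the optimal bound at a given thickness. For $g=3$ we determine it asymptotically.

\begin{theorem}[Theorem \ref{thm-three} and Example \ref{ex-round}]
Fix $n\ge7$. As $k\to\infty$, the supremum of $\Confdim(\D X)$ over all $(n,3,k)$-complexes is
$$1+\frac{\log(k-1)}{\log(n-3)}+o(1).$$
\end{theorem}

The examples giving the lower bound in this statement are not cocompact.

\subsection*{Construction of cohomology classes}
The cocycles of \cite{BK,M} are carried by embedded trees. A flux enters a face through one edge and is divided among several others. To keep the tree embedded, the edges near the entrance are left unused, and this accounts for the loss in \eqref{eq-BK}.

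We keep the idea of dividing a flux, but allow its branches to merge. Each face is given some of its edges, with weights, and passes its flux through them. If every face owns $\la$ times as much weight as it receives, iteration gives a right inverse of the coboundary on $\ell_p$ for $p>1+\log(k-1)/\log\la$. With this inverse we correct truncated differentials of Lipschitz functions into $\ell_p$-cocycles. The weights are chosen by a count over corners, in the style of the combinatorial Gauss--Bonnet formula. The count is exact on buildings, and its equality case gives Theorem \ref{thm-main}(2).

A relation with degree two cohomology was known in the opposite direction. Bourdon showed that $\ell_pH^2$ vanishes above the conformal dimension, and L\'opez Neumann showed that this threshold is sharp for Fuchsian buildings; see \cite{LN} for both results.

\subsection*{Applications to groups}
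The method is not limited to faces which overlap in a single edge.

\begin{theorem}[Corollary \ref{cor-sc}]
Let $\Gamma$ be a one-ended group with a finite $C'(\kappa)$ presentation, $\kappa<\frac16$, in whose relators each generator occurs at most $k\ge2$ times. Then
$$\Confdim(\D\Gamma)\le1+\frac{\log(k-1)}{\operatorname{arccosh}(\frac1{2\kappa}-2)}.$$
\end{theorem}

Every finite $C'(\frac16)$ presentation is $C'(\kappa)$ for some $\kappa<\frac16$. Mackay's bound \cite[Theorem 1.1]{M} requires $\kappa\le\frac18$, and has the smaller denominator $\log(\lfloor\frac1{8\kappa}\rfloor+1)$. We also obtain bounds for Coxeter groups, including right-angled ones (Corollary \ref{cor-cox}).

\subsection*{Organization of the paper}
Section \ref{sec-prelim} collects background results. Section \ref{sec-coho} reduces the upper bounds to a choice of weights. The weights are constructed in Section \ref{sec-root} for girth at least four, and in Section \ref{sec-sc} for small cancellation complexes. Section \ref{sec-poly} proves the theorems on polygonal complexes, and Section \ref{sec-cox} treats Coxeter groups.

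\section{Preliminaries}\label{sec-prelim}

We recall here what we need about boundaries, conformal dimension and buildings.

\subsection*{Hyperbolic complexes}
We write $X^{(j)}$ for the set of $j$-cells of a $2$-complex $X$. The link $\Lk(v)$ is the graph whose vertices are the edges of $X$ at $v$, and whose edges are the \emph{corners} of the faces at $v$. Corners have length one. An $(n,g,k)$-complex is hyperbolic: for a suitable common side length, regular hyperbolic polygons make it CAT($-1$).

Let $X$ be a hyperbolic $2$-complex, with the graph metric on its $1$-skeleton. Let $|e|_x$ be the distance from a vertex $x$ to an edge $e$. Give $e$ the length $a^{-|e|_x}$, and call the resulting metric $d_x$. For every $a>1$ close enough to $1$, the completion is the usual compactification by $\D X$. On $\D X$ one has $d_x(\xi,\eta)\asymp a^{-(\xi|\eta)_x}$, with constants independent of $x$ \cite[Chapter 4]{BHK}. We fix such an $a$ and a vertex $o$. The space $(\D X,d_o)$ is doubling \cite{BS}.

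Given a ball $B(z,r)$ in this space, with $r\le\diam\D X$, choose a vertex $x$ on a ray $[o,z)$ with $a^{-|o-x|}\asymp r$. The identity
$(\xi|\eta)_x=(\xi|\eta)_o+|o-x|-(\xi|x)_o-(\eta|x)_o$,
valid on the boundary up to a bounded error, gives
\begin{equation}\label{eq-zoom}
d_x\asymp r^{-1}d_o\quad\text{on }B(z,3r),
\end{equation}
with constants independent of $z$ and $r$.

\subsection*{Conformal dimension}
Let $Z$ be compact, doubling and uniformly perfect. Then $\Confdim(Z)$ is the infimum of the dimensions of the Ahlfors regular spaces quasisymmetric to $Z$. Carrasco Piaggio \cite{Car} identified it with the critical exponent of the combinatorial modulus of annuli; Keith and Kleiner obtained such a result in unpublished work. We use one inequality, in the following form.

\begin{theorem}[\cite{Car}]\label{thm-car}
Let $p>1$. Suppose that, given $\Lambda\ge1$ and $\epsilon>0$, the following holds for all small enough $\delta>0$. For every ball $B(z,r)$ with $r\le\diam Z$, and every $\delta r$-separated set $\Sigma\subset Z$, there is a function $u:\Sigma\to[0,\infty)$ such that:
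\begin{itemize}
\item $\|u\|_p\le\epsilon$;
\item $\sum_i u(s_i)\ge1$ for every chain $(s_i)$ of distinct points of $\Sigma$ going from $B(z,r)$ to $Z\setminus B(z,2r)$ by steps of size at most $\Lambda\delta r$.
\end{itemize}
Then $\Confdim(Z)\le p$.
\end{theorem}

\subsection*{Fuchsian buildings}
A \emph{generalized $m$-gon} is a bipartite graph of diameter $m$ and girth $2m$. The Moore bound says that a $k$-regular graph of girth at least $2m$ has at least $2\sum_{j=0}^{m-1}(k-1)^j$ vertices, with equality only for generalized $m$-gons \cite[Chapter 23]{Bi}.

Let $k\ge3$. An $(n,2m,k)$-complex whose faces are $n$-gons, and whose links are generalized $m$-gons of valence $k$, is a Fuchsian building \cite{GP}. Its Weyl group is the reflection group of an $n$-gon with angles $\pi/m$, which has growth rate $\la_{n,2m}$. Bourdon's formula \cite{B1,B2} reads
\begin{equation}\label{eq-building}
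\Confdim(\D X)=Q(n,2m,k).
\end{equation}
For $m=2$, such a building exists for all $n\ge5$ and $k\ge3$ \cite{B1}.

\section{$\ell_p$-cohomology}\label{sec-coho}

This section turns weights on the edges of a hyperbolic $2$-complex $X$ into cohomology classes. As in \cite{BK}, let $A_p(\D X)$ be the space of boundary values of continuous functions $f$ on $X^{(0)}\cup\D X$ with $df\in\ell_p(X^{(1)})$.

\begin{definition}
An \emph{allocation} declares some edges \emph{free}. It gives every other edge $e$ an \emph{owner}, which is a face containing $e$, and a \emph{weight} $b(e)>0$. We require that every face own an edge, and that $b$ take finitely many values.
\end{definition}

Let $h(F)$ be the total weight of the edges owned by $F$. Let $i(F)$ be the total weight of the edges of $F$ owned by other faces, and put $\tau=i/h$. For $F'\ne F$, let $b(F,F')$ be the total weight of the edges of $F'$ owned by $F$, and put $b(F,F)=0$. If $b(F,F')>0$ we call $F'$ a \emph{child} of $F$. The \emph{descendants} of $F$ are $F$, its children, their children, and so on.

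For $p>1$ consider the matrix
$$K_p(F,F')=\frac{b(F,F')}{h(F)}\,\tau(F')^{p-1}.$$
If thicknesses are at most $k$, its row sums satisfy
\begin{equation}\label{eq-row}
K_p\one\le(k-1)(\sup\tau)^{p-1}.
\end{equation}

\begin{proposition}\label{prop-crit}
Suppose that $\sup\tau<1$, and that $\sup K_p^j\one<1$ for some $j\ge1$. Then $A_p(\D X)$ is dense in $C(\D X)$, and $\Confdim(\D X)\le p$.
\end{proposition}

By \eqref{eq-row} this has the following special case.

\begin{corollary}\label{cor-crit}
Suppose that thicknesses are at most $k\ge2$, and that $\tau\le1/\la$ with $\la>1$. Then the conclusions of Proposition \ref{prop-crit} hold for every $p>1+\log(k-1)/\log\la$.
\end{corollary}

We first prove two lemmas under the hypotheses of the proposition.

\begin{lemma}\label{lem-inverse}
There are a linear map $R:\ell_\infty(X^{(2)})\to\ell_\infty(X^{(1)})$ with $dR=\mathrm{id}$, and constants $C$ and $\theta\in[1/a,1)$, with the following property. For $s\in\{p,\infty\}$ and $t\ge0$, the $\ell_s$-norm of $R\phi$ on the edges at distance at least $t$ from the support of $\phi$ is at most $C\theta^t\|\phi\|_s$.
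\end{lemma}

\begin{proof}
Orient the cells, and let $[F:e]=\pm1$ be the incidence numbers. Put $A\phi(e)=[F:e]\,b(e)\phi(F)/h(F)$ if $F$ owns $e$, and $A\phi(e)=0$ if $e$ is free. The edges owned by $F'$ contribute exactly $\phi(F')$ to $dA\phi(F')$. Hence $S=\mathrm{id}-dA$ satisfies
$$|S\phi(F')|\le\sum_F b(F,F')\frac{|\phi(F)|}{h(F)}.$$
Since $\sum_Fb(F,F')=i(F')$, the operator $S$ contracts the norm $\sup|\phi|/h$ by the factor $\sup\tau$. As in the Schur test, H\"older's inequality gives
$$h(F')^{1-p}|S\phi(F')|^p\le\sum_F h(F)^{1-p}|\phi(F)|^pK_p(F,F').$$
Iterating and summing over $F'$ shows that $S^j$ strictly contracts the norm $(\sum h^{1-p}|\phi|^p)^{1/p}$.

These two norms are equivalent to those of $\ell_\infty$ and $\ell_p$. So $\|S^l\|$ decays exponentially on both spaces. Put $R=A\sum_{l\ge0}S^l$. Then $dR=(\mathrm{id}-S)\sum S^l=\mathrm{id}$. The estimate follows because $A$ and $S$ move supports by a bounded distance.
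\end{proof}

\begin{lemma}\label{lem-approx}
Let $x$ be a vertex, and let $f$ be $1$-Lipschitz on $(X^{(0)}\cup\D X,d_x)$. For every integer $N\ge1$ there is a continuous function $f_N$ on $X^{(0)}\cup\D X$ with
$$\|f-f_N\|_\infty\le Ca^{-N},\qquad \|df_N\|_{\ell_p(\{|e|_x\ge t\})}\le C_N\theta^t\quad(t\ge0).$$
The constants $C$ and $C_N$ do not depend on $x$ or $f$.
\end{lemma}

\begin{proof}
Let $\omega$ equal $df$ on the edges with $|e|_x<N$, and $0$ elsewhere. Then $d\omega$ is supported within bounded distance of the sphere of radius $N$ about $x$, and $\|d\omega\|_\infty\lesssim a^{-N}$. The cochain $\omega-Rd\omega$ is closed. So it equals $df_N$ for a function $f_N$ on $X^{(0)}$ with $f_N(x)=f(x)$.

By Lemma \ref{lem-inverse}, $|Rd\omega(e)|\lesssim a^{-N}\theta^{|t-N|}$ when $|e|_x=t$. Summing $df-df_N$ along geodesics from $x$ gives the first estimate. The sizes of the supports of $\omega$ and $d\omega$ are bounded in terms of $N$, so the same lemma gives the second estimate.

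In particular $|df_N(e)|\le C_N\theta^{|e|_x}$. Thus $f_N$ is Lipschitz for the metric defined with the parameter $1/\theta\in(1,a]$, and it extends continuously to $\D X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-crit}]
Lipschitz functions are dense in $C(\D X)$, and they extend to Lipschitz functions on $X^{(0)}\cup\D X$. So Lemma \ref{lem-approx} gives the first assertion.

For the second we check the hypothesis of Theorem \ref{thm-car}. All constants below are independent of $z,r,\delta$ and $\Sigma$. Assume $\Lambda\delta<1$. By stopping each chain when it first leaves $B(z,2r)$, we may assume that $\Sigma\subset B(z,3r)$.

Choose $x$ as in \eqref{eq-zoom}, and let $f$ be the $d_x$-distance to $B(z,r)$. Then $f\ge c$ on $B(z,3r)\setminus B(z,2r)$, for a constant $c>0$. Fix $N$ with $Ca^{-N}\le c/4$, and put
$$u(s)=\tfrac2c\max\{|f_N(s)-f_N(s')| : s'\in\Sigma,\ d_o(s,s')\le\Lambda\delta r\}.$$
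Along each chain $f_N$ changes by at least $c/2$, so $\sum u(s_i)\ge1$.

Choose an integer $l$ with $a^{-l}\asymp\delta$, and a ray $\gamma_s$ from $x$ to each $s\in\Sigma$. For $s,s'$ as in the definition of $u$, relation \eqref{eq-zoom} gives $|\gamma_s(l)-\gamma_{s'}(l)|\le C_1$. Therefore
$$|f_N(s)-f_N(s')|\le T(s)+T(s')+\sum_{e\subset B(\gamma_s(l),C_1)}|df_N(e)|,$$
where $T(s)=\sum_{t\ge l}|df_N(\gamma_s[t,t+1])|$. By \eqref{eq-zoom} and the doubling property, each $s$ has boundedly many such neighbours $s'$. For the same reason, each vertex at distance at least $l$ from $x$ lies on boundedly many rays $\gamma_s$. Minkowski's inequality and Lemma \ref{lem-approx} now give
$$\|u\|_p\lesssim\sum_{t\ge l-C_1}\theta^t.$$
This tends to $0$ with $\delta$.
\end{proof}

\section{Rooted polygonal complexes}\label{sec-root}

In this section $X$ is an $(n,g,k)$-complex with $g\ge4$, and $\la=\la_{n,g}$. Note that $g\ge5$ if $n=4$, and $g\ge7$ if $n=3$.

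\begin{proposition}\label{prop-alloc}
The complex $X$ has an allocation with $\tau\le1/\la$.
\end{proposition}

We first choose the owners, and then the weights. Both are read from a point in each link, which plays the role of the direction towards a base vertex. We will often use that a path without backtracking in $\Lk(v)$, of length less than $g/2$, is the unique geodesic between its ends.

\begin{definition}
A \emph{rooting} declares each edge to be free or owned by a face containing it, and selects at most one point $\rho(v)$ in each link $\Lk(v)$. This point is a vertex of the link or the midpoint of a corner. For an edge $e$ at $v$, let $D_v(e)\in[0,\infty]$ be the distance from $\rho(v)$ to $e$ in $\Lk(v)$, with $D_v=\infty$ if no point is selected. We require:
\begin{itemize}
\item[(R1)] An edge $e$ at $v$ has an owner if and only if $0<D_v(e)<g/2$. The geodesic from $\rho(v)$ to $e$ then arrives through the corner of the owner.
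\item[(R2)] A free edge has $D=0$ at one end and $D\ge g/2$ at the other. For an owned edge, either $D=\frac12$ at one end, or $n\le4$ and $D\le\frac32$ at both ends.
\item[(R3)] The edges owned by a face form a nonempty proper arc of its boundary.
\end{itemize}
\end{definition}

By (R1), a face owns both sides of its corner at $v$ exactly when $\rho(v)$ is the midpoint of that corner.

\subsection*{Existence of rootings}
We decompose $X$ into layers. The argument is a version of the familiar inductive construction of polygonal complexes, as in \cite{BB}.

\begin{lemma}\label{lem-layers}
The vertices of $X$ can be given levels $0,1,2,\dots$, with $o$ alone on level $0$, so that the following holds. Every edge is either \emph{tangential}, with both ends on one level, or \emph{radial}, going from some level $t$ to level $t+1$. Moreover:
\begin{enumerate}
\item The boundary of each face consists of an \emph{inner path} of length $0$ or $1$ on some level $t$, an \emph{outer path} on level $t+1$, and two radial edges joining their ends.
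\item Each tangential edge lies on the outer path of exactly one face.
\item For $v\ne o$, let $I(v)\subset\Lk(v)$ be the union of the corners of the faces whose outer path contains $v$. Its vertices are the tangential edges at $v$ and the radial edges ending at $v$. It has one of three forms:
\begin{enumerate}
\item a single corner, with $v$ interior to the outer path of its face;
\item the star of a radial edge;
\item the union of the stars of the two radial sides of a triangle whose outer path is $\{v\}$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
We build finite complexes $\{o\}=Y_0\subset Y_1\subset\cdots$ with compatible combinatorial maps $\pi:Y_t\to X$. The vertices added at step $t$ have level $t$. We maintain (1) and (2) in $Y_t$. We also maintain that $\pi$ is an isomorphism on the links of vertices of level less than $t$, and maps the link of each vertex $v$ of level $t$ isomorphically onto a subgraph $I(v)\subset\Lk(\pi v)$ as in (3). We put $I(o)=\emptyset$.

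Let $v$ have level $t$. The graph $I(v)$ is a tree of diameter at most $2$, or at most $3$ if $n=3$. By the girth condition it is an induced subgraph. If $n=3$, a vertex outside $I(v)$ has moreover at most one neighbour in $I(v)$, since $g>5$. For each vertex of $\Lk(\pi v)$ outside $I(v)$, attach a new edge at $v$, with a new endpoint. Do this for all $v$ of level $t$.

Consider a corner of $\Lk(\pi v)$ missing from $I(v)$, and let $\Phi$ be its face in $X$. The radial edges ending at $v$ have their whole stars in $I(v)$. So the corner joins two new edges, or it joins a new edge to a tangential edge $f=vv'$. In the second case the corner of $\Phi$ at $v'$ is also missing, and it too joins $f$ to a new edge. Thus the missing corners are grouped along paths, each consisting of two new edges and at most one tangential edge between them.

Along each such path glue a copy of $\Phi$, all of whose other cells are new. If $\Phi$ is a triangle and the path has length three, this identifies the ends of the path. By the remark on $n=3$, each new edge takes part in at most one such identification.

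The links on level $t$ are now complete, and (1) and (2) hold. Every face of $X$ containing the image of a new radial edge has been lifted along that edge exactly once. Hence the link of each new vertex has one of the forms in (3). It is a tree of diameter less than $g$ on which $\pi$ is locally injective, so $\pi$ is injective on it. This completes the induction.

The map $\bigcup Y_t\to X$ is an isomorphism on all links, so it is a covering. As $X$ is simply connected, it is an isomorphism.
\end{proof}

\begin{lemma}\label{lem-rooting}
The complex $X$ has a rooting.
\end{lemma}

\begin{proof}
Give each tangential edge to the face on whose outer path it lies. Select no point at $o$, and proceed by induction on the level. For a radial edge starting at $v$, use (R1) at $v$ to decide whether it is free, and if not, which face owns it. In cases (a) and (c) of Lemma \ref{lem-layers}, let $\rho(v)$ be the midpoint of the corner of the face named there. In case (b), with radial edge $e$, let $\rho(v)$ be the midpoint of the corner of the owner of $e$, or $e$ itself if $e$ is free.

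Every tangential edge at $v$ is reached from $\rho(v)$ by a simple path in $I(v)$ of length at most $\frac32<\frac g2$. This path arrives through the corner of the owner. So (R1) holds for tangential edges. For radial edges it holds by construction, except at a vertex of type (c).

There we must check that the triangle owns both of its radial sides. Let $f$ be its inner edge, and let $e$ be a radial side, starting at $v'$. The geodesic from $\rho(v')$ to $f$ has length at most $\frac32$, and arrives through the corner of another face. Extend it by the corner of the triangle. This gives a path to $e$ without backtracking, of length at most $\frac52<\frac g2$. Hence the triangle owns $e$, and (R1) is proved.

Property (R2) is now clear for radial edges. Tangential edges have $D\le\frac32$ at both ends. If $n\ge5$, outer paths have at least two edges. So every tangential edge has an end of type (a), where $D=\frac12$.

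Finally, a face owns its outer path, and it owns both radial sides if that path is a point. So its owned edges form a nonempty connected set. It does not own its inner edge, if it has one. If its inner path is a vertex $v$, its corner at $v$ is not in $I(v)$, so it does not own both radial sides. This proves (R3).
\end{proof}

\subsection*{Choice of weights}
Let $m=\lfloor g/2\rfloor\ge2$. Put $x_0=1$ and $x_j=\la x_{j-1}-(n-2)$, except that $x_m=\la x_{m-1}-(n-4)$ when $g$ is odd. By \eqref{eq-P}, the equation $P(\la)=0$ says that $x_{m-1}=-1/\la$ if $g$ is even, and $x_{2m-1}=-1/\la$ if $g$ is odd. Define $w$ on $\frac12\mathbb Z\cap(0,\frac g2)$ by
$$w(j+\tfrac12)=x_j,\qquad w(j)=\begin{cases}x_j&\text{if $g$ is even,}\\x_{m-1+j}&\text{if $g$ is odd,}\end{cases}$$
for integers $j$. Then $w(\frac12)=1$ and $w(\frac{g-1}2)=-1/\la$. Moreover
\begin{align}
w(D+1)-\la w(D)&=2-n\qquad\text{if }0<D<\tfrac g2-1,\label{eq-w1}\\
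w(1)-\la w(\tfrac g2-1)&=4-n+\sigma,\label{eq-w2}
\end{align}
where $\sigma=\la-1$ for even $g$, and $\sigma=0$ for odd $g$.

Proposition \ref{prop-alloc} follows from Lemma \ref{lem-rooting} and the next lemma.

\begin{lemma}\label{lem-weights}
Given a rooting, put $b(e)=w(D_v(e))+w(D_{v'}(e))$ for every owned edge $e=vv'$. This defines an allocation with $\tau\le1/\la$. If $g$ is even and $\tau(F)=1/\la$, then $F$ is an $n$-gon without free edges.
\end{lemma}

\begin{proof}
We first check that $b>0$. By \eqref{eq-w1}, $w(D+1)\ge-1/\la$ implies $w(D)>0$. We apply this downwards from $\frac{g-1}2$ and from $\frac g2-1$. For even $g$, both starting values are $-1/\la$. For odd $g$, the first descent gives $w(1)>0$, and then \eqref{eq-w2} gives $\la w(\frac g2-1)>n-4\ge-1$.

So $w\ge-1/\la$ everywhere, and $w(D)>0$ for $D<\frac g2-1$. If $n\le4$, then $w(D)>0$ for all $D\le\frac32$. Indeed the only case not yet covered is $(n,g,D)=(4,5,\frac32)$, and there $\la w(\frac32)=w(1)>0$. By (R2), $b>0$.

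Fix a face $F$. We write $h(F)-\la i(F)$ as a sum over its corners. A side $e$ of the corner at $v$ contributes $w(D_v(e))$ if $F$ owns it, $-\la w(D_v(e))$ if another face owns it, and $0$ if it is free. There are three kinds of corners.

\emph{Full corners, where $F$ owns both sides.} Both sides have $D=\frac12$. The contribution is $2$.

\emph{Mixed corners, where $F$ owns one side $e'$ and not the other side $e$.} By (R3) there are exactly two of these. By (R1), $D_v(e')=D_v(e)+1$. If $e$ has an owner, the contribution is $2-n$ by \eqref{eq-w1}. If $e$ is free, then $D_v(e)=0$ and the contribution is $w(1)$.

\emph{Empty corners, where $F$ owns neither side.} Suppose both sides have $D<\frac g2$. By (R1) the geodesics from $\rho(v)$ to them avoid the interior of the corner. Together with the corner they therefore contain a circuit. Its length is at least $g$, which forces both distances to equal $\frac{g-1}2$. The contribution is then $2$. Otherwise one side has $D\ge\frac g2$ and is free, and the other has $D\ge\frac g2-1$. If the latter has an owner, the contribution is at least $-\la w(\frac g2-1)$, because $w(\frac{g-1}2)$ is the minimum of $w$.

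The value $D=0$ does not occur at an empty corner, and $D\ge\frac g2$ does not occur at a mixed one. So by (R2), each free edge of $F$ joins a mixed corner to an empty corner.

If two free edges of $F$ share a corner, they make up the whole arc not owned by $F$. Then $\tau(F)=0$ and we are done. Otherwise we group together the two corners of each free edge. By \eqref{eq-w2} such a pair contributes at least $(2-n)+2+\sigma$. If $F$ has $\nu$ free edges, we obtain
$$h(F)-\la i(F)\ge2(|F|-2)+2(2-n)+\nu\sigma=2(|F|-n)+\nu\sigma.$$
Both assertions follow.
\end{proof}

\section{Applications to small cancellation complexes}\label{sec-sc}

This section treats faces with long overlaps, and with them the case $g=3$. For real $n>6$, define $\la_{n,3}>1$ by $\la_{n,3}+\la_{n,3}^{-1}=n-4$. A \emph{piece} of a face is its intersection with another face, when nonempty.

\begin{proposition}\label{prop-sc}
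Let $n>6$ be real. Let $X$ be a $2$-complex in which every piece of every face $F$ is a path, possibly trivial, of length at most $|F|/n$. Then $X$ has an allocation with $\tau\le1/\la_{n,3}$.
\end{proposition}

\begin{proof}
We use two known results. First, the nerve of the covering of a simply connected $C(6)$ complex by its faces is systolic. This is due to Wise; see \cite[Theorem 7.12]{OP}. Second, let $\Delta$ be a simplex in the sphere of radius $t+1$ about a vertex of a systolic complex. Then the vertices of the sphere of radius $t$ adjacent to all vertices of $\Delta$ form a nonempty set, which spans a simplex together with $\Delta$. This is the projection lemma \cite[Lemma 7.7]{JS}, applied to a ball.

Let the level of a face be its distance in the nerve from a fixed face. For a face $F$, let $J(F)$ be the union of its intersections with faces of lower level. Let $J'(F)$ be the union of its intersections with other faces of lower or equal level. Both are empty for the fixed face. For any other face $F$, put $\ell=|F|/n$, and let $G_1,\dots,G_s$ be the faces of lower level which meet $F$.

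By the projection lemma for a vertex, $F,G_1,\dots,G_s$ have a common point $x$. So $J(F)$ is an arc of length at most $\min(s,2)\ell$. By the projection lemma for an edge, each piece shared by $F$ with a face of equal level meets $J(F)$. So $J'(F)$ is an arc of length at most $(\min(s,2)+2)\ell$.

Let each face $F$ own its edges outside $J'(F)$. No edge gets two owners, and the remaining edges are declared free. Call an edge owned by $F$ \emph{marginal} if it lies in a piece of $F$ which meets $J'(F)$. There are at most $2\ell$ such edges. Write $\la=\la_{n,3}$. Give marginal edges the weight $\mu=\frac12(1-\frac1\la)$, and all other owned edges the weight $1$.

The edges of $F$ owned by other faces lie in $J(F)$. In particular the fixed face has $i=0$. If $s=1$, then
$$i(F)\le\ell,\qquad h(F)\ge(n-5+2\mu)\ell=\la\ell.$$
If $s\ge2$, then $x\in J'(G_j)$ for every $j$, since the $G_j$ have the same level. So every edge of $F$ owned by some $G_j$ is marginal, and
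$$i(F)\le2\mu\ell,\qquad h(F)\ge(n-6+2\mu)\ell=(\la-1)\ell=2\la\mu\ell.$$
In both cases $\tau(F)\le1/\la$.
\end{proof}

\begin{corollary}\label{cor-sc}
Let $\Gamma$ be one-ended, with a finite $C'(\kappa)$ presentation, $\kappa<\frac16$, in whose relators each generator occurs at most $k\ge2$ times. Then
$$\Confdim(\D\Gamma)\le1+\frac{\log(k-1)}{\log\la_{1/\kappa,3}}.$$
\end{corollary}

\begin{proof}
Take the Cayley complex, and identify faces with the same boundary. This complex is hyperbolic. Its faces are embedded and have connected intersections (see \cite{M}), and its thicknesses are at most $k$. It is the union of its faces because $\Gamma$ is one-ended. Apply Proposition \ref{prop-sc} with $n=1/\kappa$, and then Corollary \ref{cor-crit}.
\end{proof}

\section{Applications to polygonal complexes}\label{sec-poly}

We now prove the general bound, analyse equality in it, and refine it for girth three.

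\begin{theorem}\label{thm-bound}
Let $X$ be an $(n,g,k)$-complex. Then $A_p(\D X)$ is dense in $C(\D X)$ for every $p>Q(n,g,k)$, and $\Confdim(\D X)\le Q(n,g,k)$.
\end{theorem}

\begin{proof}
Apply Corollary \ref{cor-crit} to the allocation of Proposition \ref{prop-alloc} if $g\ge4$, and to that of Proposition \ref{prop-sc} if $g=3$.
\end{proof}

\subsection*{The equality case}

\begin{theorem}\label{thm-rigid}
Let $g=2m$ and $k\ge3$. Let $X$ be an $(n,g,k)$-complex with connected links, on which $\operatorname{Aut}(X)$ acts cocompactly. Then $\Confdim(\D X)=Q(n,g,k)$ if and only if every face is an $n$-gon and every link is a generalized $m$-gon of valence $k$.
\end{theorem}

Sufficiency is \eqref{eq-building}. For necessity, assume that $\Confdim(\D X)$ equals $Q=Q(n,g,k)$. Given a rooting, call a face \emph{saturated} if each of its descendants is an $n$-gon, has no free edge, and owns only edges of thickness $k$. Descendants of saturated faces are saturated.

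\begin{lemma}\label{lem-sat}
Some rooting of $X$ has a saturated face.
\end{lemma}

\begin{proof}
Take any rooting, with the weights of Lemma \ref{lem-weights}. By \eqref{eq-row}, $K_Q\one\le1$. Fix $j$. As $F$ varies, the functions $p\mapsto K_p^j\one(F)$ form a finite family of continuous functions. If all were less than $1$ at $Q$, Proposition \ref{prop-crit} would apply to some $p\in(1,Q)$, a contradiction. So there is a face $F_j$ with $K_Q^j\one(F_j)=1$. Then $K_Q\one=1$ at every face reached from $F_j$ in fewer than $j$ generations.

Pass to a subsequence and move the faces $F_j$ to a single face $F$ by automorphisms, which also transport the rooting. Each cell admits finitely many choices of data, so a further subsequence of these rootings converges cell by cell. Conditions (R1)--(R3) are local, so the limit is a rooting. For this rooting, $K_Q\one=1$ at every descendant of $F$.

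Equality in \eqref{eq-row} at a face means that its owned edges have thickness $k$, and that its children have $\tau=1/\la_{n,g}$. By Lemma \ref{lem-weights}, any child of $F$ is saturated.
\end{proof}

Fix such a rooting. For a saturated face $F$, let $U(F)$ be the set of vertices at which some descendant of $F$ has a full corner.

\begin{lemma}\label{lem-U}
Let $F$ be saturated.
\begin{enumerate}
\item If $v\in U(F)$, then every face at $v$ is a descendant of $F$, and $\Lk(v)$ is a generalized $m$-gon of valence $k$.
\item The set $U(F)$ is nonempty.
\item There is a descendant $F_1$ of $F$ such that every vertex within distance $1$ of $U(F_1)$ lies in $U(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). The point $\rho(v)$ is the midpoint of a corner of a descendant of $F$. By (R1) and induction on $D_v(e)$, every edge $e$ with $D_v(e)\le m-\frac12$ is owned by a descendant. So it has thickness $k$, and all faces containing it are descendants. An edge with $D_v=m+\frac12$ would be a free edge of one of these faces, so there is none. Since the link is connected, all edges at $v$ have $D_v\le m-\frac12$. Thus the link is $k$-regular with at most $2\sum_{j=0}^{m-1}(k-1)^j$ vertices, and the Moore bound applies.

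Before going on we record a consequence of (R2). Since $m\ge3$ when $n\le4$,
\begin{equation}\label{eq-far}
\text{an edge with $D=m-\tfrac12$ at one end has $D=\tfrac12$ at the other.}
\end{equation}
At an empty corner of a saturated face, both sides have $D=m-\frac12$. By \eqref{eq-far}, two such corners are never adjacent. So a saturated face owns all but at most two of its edges. Also, (1) and \eqref{eq-far} give, for an edge $vv'$,
\begin{equation}\label{eq-spread}
v\in U(F)\ \text{ and }\ D_v(vv')=m-\tfrac12\quad\Longrightarrow\quad v'\in U(F).
\end{equation}
Indeed the owner of $vv'$ is a descendant of $F$ with a full corner at $v'$.

(2). Suppose $F$ has no full corner. Then it is a triangle owning a single edge $e$, and $g\ge8$. By \eqref{eq-far} its other two sides have $D=\frac12$ at the ends of $e$. So $e$ has $D=\frac32<\frac g2-1$ at both ends. The corners of a child of $F$ at these ends cannot be empty. That child is a triangle owning its two other sides, so it has a full corner.

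(3). By (1), (2) and \eqref{eq-spread}, there is an edge with both ends in $U(F)$. Let $e$ be any such edge, and let $G$ be a face which contains $e$ without owning it. We claim that all vertices of $G$ lie in $U(F)$.

By (1), $G$ is a descendant of $F$, so the claim holds at its full corners. The other vertices lie on the arc not owned by $G$. This arc is $e$, or it is $e\cup e'$ with an empty corner at a vertex of $e$. In the second case \eqref{eq-spread} applies to $e'$. This proves the claim.

Let $F_1$ be such a face $G$. Applying the claim to successive children, we see that all descendants of $F_1$ have their vertices in $U(F)$. Now (3) follows from (1) applied to $F_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rigid}]
Let $F$ be saturated. Iterating Lemma \ref{lem-U}(3) and using (2), we find that $U(F)$ contains the vertices of arbitrarily large balls. By cocompactness it meets every orbit of vertices. Lemma \ref{lem-U}(1) completes the proof.
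\end{proof}

\subsection*{Girth three and large thickness}
When $k$ is large, few children of a face can receive flux through two edges. The next result takes advantage of this.

\begin{theorem}\label{thm-three}
Let $X$ be an $(n,3,k)$-complex. Put
$$Q_0=1+\frac{\log(k-1)}{\log(n-3)},\qquad\beta=\Big(\frac2{n-4}\Big)^{Q_0-1}.$$
If $\beta\le\frac14$, then $\Confdim(\D X)\le Q_0+\beta$.
\end{theorem}

Since $n\ge7$, we have $\beta\to0$ as $k\to\infty$.

\begin{proof}
We modify the construction in Lemma \ref{lem-layers}, by postponing the faces which meet $Y_t$ in a single vertex. Let $Y_0$ be one face, with its whole boundary as outer path. We maintain that $\pi:Y_t\to X$ is injective on links, and that:
\begin{itemize}
\item The links on levels below $t-1$ are complete.
\item On level $t-1$, links lack only corners between two radial edges going to level $t$.
\item Each vertex of level $t$ has one of two types. In type (a), its link is a single corner between two tangential edges. In type (b), its link is a star centered at a radial edge, whose leaves, if any, are tangential edges. No tangential edge has two ends of type (b).
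\end{itemize}

Attach all missing edges at the vertices of level $t$, as before. Let $f$ be an edge of $Y_t$, and let $\Phi\supset\pi(f)$ be a face not yet lifted along $f$. Lift $\D\Phi$ from $f$ in both directions until new vertices are reached. The lift passes only through missing corners. By the conditions above, and since links have no double edges, it consists of two new edges joined by an inner path of one of three kinds:
\begin{enumerate}
\item[(i)] a tangential edge;
\item[(ii)] two tangential edges meeting at a vertex of type (b);
\item[(iii)] two radial edges starting from one vertex of level $t-1$.
\end{enumerate}
Glue one copy of $\Phi$ along each such lift. Its outer path has at least $n-4\ge3$ edges, with interior vertices of type (a) and ends of type (b). All missing corners with a side in $Y_t$ have now been added, so the three conditions persist. As before, $\bigcup Y_t=X$.

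Let every face own its outer path, with weights $1$, and let radial edges be free. Children are of kind (i), with $\tau\le\frac1{n-3}$, or of kind (ii), with $\tau\le\frac2{n-4}<1$. All other faces have $\tau=0$.

Put $s(v)=0$ if $v$ has type (a). If $v$ has type (b), let $s(v)+1$ be the number of tangential edges at $v$. A vertex $v$ of level $t$ thus lies on $s(v)+2$ edges of $Y_t$. Each face of $Y_{t+1}$ containing a radial edge $vv'$ from $v$ pairs it with a different one of these edges. Hence $s(v')\le s(v)+1$.

Let $y(F)$ be the sum of $s$ over the outer path of $F$, divided by $h(F)$. This function is bounded and nonnegative. The face $F$ has at most $h(F)y(F)$ children of kind (ii). Their inner paths end at vertices of type (a), so they have $y\le\frac2{n-4}\le\frac23$. A child of kind (i) with inner edge $vv'$ has $y\le\frac14(2+s(v)+s(v'))$.

Let $p>Q_0+\beta$ and $\alpha=(k-1)(n-3)^{1-p}$. Then $\alpha<4^{-\beta}\le(1+\beta)^{-1}$, and children of kind (ii) have $\tau^{p-1}\le\beta$. Therefore
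$$K_p\one\le\alpha+\beta y,\qquad K_py\le\tfrac14\alpha(2+y)+\tfrac23\beta y.$$
For $V=1+2\beta y$, using $\beta\le\frac14$, we get
$$K_pV\le\alpha(1+\beta)+\tfrac{11}6\beta y\le\max\{\alpha(1+\beta),\tfrac{11}{12}\}\,V.$$
As $V$ is bounded and at least $1$, it follows that $\sup K_p^j\one\to0$. Proposition \ref{prop-crit} gives $\Confdim(\D X)\le p$.
\end{proof}

\begin{example}\label{ex-round}
The term $Q_0$ cannot be lowered. Start from an $n$-gon and attach $k-1$ annuli along its boundary circle. Each annulus has one $n$-gon over each edge of the circle, and consecutive $n$-gons share an edge. Repeat along every new boundary circle. The result is an $(n,3,k)$-complex. It is one of Gromov's round trees: at each step the circles branch $k-1$ times and become $n-3$ times longer. Its boundary is the product of a circle with a regular Cantor set of dimension $Q_0-1$, and has conformal dimension $Q_0$; see \cite[7.C$_3$]{G} and \cite{B0}.
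\end{example}

\section{Applications to Coxeter groups}\label{sec-cox}

We end by sharpening \cite[Corollary 8.1]{BK}. The \emph{defining graph} $L$ of a Coxeter group has one vertex for each generator, and an edge labelled $m_{st}$ whenever $s\neq t$ and $st$ has finite order $m_{st}$.

\begin{corollary}\label{cor-cox}
Let $\Gamma$ be a non-elementary Coxeter group with connected defining graph $L$. Suppose that $L$ has girth at least $g$, valences at most $k$, and labels at least $M$, where $\frac1{2M}+\frac1g<\frac12$. Then
$$\Confdim(\D\Gamma)\le Q(2M,g,k).$$
If $g$ is even and $k\ge3$, equality holds exactly when $L$ is a generalized $\frac g2$-gon of valence $k$ and all labels equal $M$.
\end{corollary}

\begin{proof}
Either $L$ has no triangle or $M\ge4$. In both cases no three generators generate a finite group. So the Davis complex \cite{Da} is a polygonal complex with all links isomorphic to $L$, and with faces of perimeter $2m_{st}$. It is a cocompact $(2M,g,k)$-complex, and Theorem \ref{thm-main} applies.
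\end{proof}

\begin{example}
Generalized $m$-gons of valence $k$ exist for $m\in\{3,4,6\}$ whenever $k-1$ is a prime power. So for these $k$ and all even $n$, Theorem \ref{thm-main}(1) is also sharp for $g=6,8,12$.
\end{example}

\begin{example}
Let $L$ be trivalent. If all labels are at least $4$, or if $L$ has no triangle and all labels are at least $3$, then
$$\Confdim(\D\Gamma)\le1+\frac{\log2}{\log(2+\sqrt3)}<1.53,$$
whereas \eqref{eq-BK} gives $1+\log2/\log3>1.63$. If $L$ has girth at least $5$ the labels may be arbitrary, and $\la_{4,5}=2.296\ldots$ gives $\Confdim(\D\Gamma)<1.84$. This covers the right-angled groups of the Petersen graph and of the dodecahedral graph, for which \eqref{eq-BK} gives no bound.
\end{example}

\end{document}
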